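\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Calabi--Yau coverings of weak Fano 3-folds]
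{Calabi--Yau coverings of weak Fano 3-folds and three exceptional families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14J45, 14C20}

\begin{abstract}
We determine which weak Fano 3-folds have a smooth Calabi--Yau double covering. The singularities must be of type $\frac12(1,1,1)$, and this condition is sufficient except for exactly three families, all of anticanonical degree $\frac12$. For totally ramified cyclic coverings of higher degree there is a similar criterion, with no exceptions. The degrees that occur are precisely $2,3,\dots,10$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a \emph{Calabi--Yau 3-fold} we mean a smooth complex projective 3-fold $X$ with $K_X\sim0$ and $h^1(\cO_X)=h^2(\cO_X)=0$. N.-H. Lee showed that a projective 3-fold $Y$ with singularities of type $\frac12(1,1,1)$ and $h^1(\cO_Y)=h^2(\cO_Y)=0$ has a Calabi--Yau double covering, \emph{provided that $|-2K_Y|$ has a smooth member}. He proved the analogous statement in every odd dimension (\cite[Theorem 1.1]{Le1}). Applied to Fano 3-folds, this construction has produced many Calabi--Yau 3-folds with Picard number one (\cite{Le1}, \cite{Le2}, \cite{Le3}; see also \cite{Le4}).

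In this note we remove the hypothesis on $|-2K_Y|$ for all 3-folds with nef and big anticanonical class. Such a 3-fold has a Calabi--Yau double covering if and only if its singularities are of type $\frac12(1,1,1)$ and its anticanonical model lies outside three explicit families (Theorem \ref{main}). When $-K_Y$ is ample, the exceptions are recognized from the degree, the number of singular points and the class group (Corollary \ref{num}). Theorem \ref{main} also treats cyclic coverings of any degree $r$, and we prove the sharp bound $r\le10$ (Theorem \ref{degree}). Finally we compute $h^{1,1}$ of the coverings without the special anticanonical divisor required in \cite[Theorem 2.1]{Le1} (Theorem \ref{inv}).

The main step is a theorem on $|-2K_Y|$ for all log terminal weak Fano 3-folds with $2K_Y$ Cartier (Theorem \ref{smooth}). It is a three-dimensional counterpart of the smooth divisor theorem of V. Alexeev and V. Nikulin for log del Pezzo surfaces of index at most two (\cite{AN}).

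The closest earlier results are the following. H. Takagi proved that $|-2K_Y|$ is free in the index two case when there are finitely many non-Gorenstein points, $-K_Y^3\ge1$ and $|-K_Y|\ne\emptyset$ (\cite{Ta}). A theorem of F. Ambro, which is our starting point, shows that the general member is always log terminal (\cite{Am}). For certain terminal Fano 3-folds of index two, K. Loginov showed that it has Du Val singularities and avoids the non-Gorenstein points (\cite[Lemma 7.1]{Lo}). As for the degree, F. Favale showed that an automorphism of prime order with terminal quotient has order at most five (\cite{Fa}). Our quotients need not be terminal.

Let us fix the terminology. A normal projective 3-fold $Y$ is \emph{weak Fano} (resp.\ \emph{Fano}) if $-K_Y$ is $\QQ$-Cartier, nef and big (resp.\ ample). A singularity of type $\frac12(1,1,1)$ is the germ of $\CC^3/\pm1$ at the origin. For a prime divisor $E$ over a variety, $a(E)$ is its \emph{log} discrepancy. A finite map is \emph{quasi-\'etale} if it is \'etale in codimension one. For klt, plt and lc pairs and the standard vanishing theorems we refer to \cite{KM}.

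The simplest exception is a familiar variety (\cite{IF}). Let
$$Y=\{z^2=y^3+x_1^{12}+x_2^{12}+x_3^{12}\}\subset\PP(1,1,1,4,6).$$
Then $-K_Y=\cO_Y(1)$, and the only singular point, $\{x_1=x_2=x_3=0\}$, is of type $\frac12(1,1,1)$. Every section of $-2K_Y$ is a quadratic form in the $x_i$. So every member of $|-2K_Y|$ is a Cartier divisor through the singular point, and is singular there. The other two families are quotients of weighted complete intersections by $\ZZ/2$ and $(\ZZ/2)^2$; the latter appears in a list of J. Caravantes (\cite[\S4]{Car}). What we prove about these families is that they are the only obstruction.

\section{Existence of Calabi--Yau coverings}

\begin{defi}
Let $r\ge2$. A \emph{Calabi--Yau covering of degree $r$} of $Y$ is a quotient map $\pi:X\to Y=X/\mu_r$ for a faithful action on a Calabi--Yau 3-fold $X$, such that $\pi$ is totally ramified along each of its ramification divisors.
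\end{defi}

The last condition is automatic when $r$ is prime. For $r=2$ the definition includes every finite double covering of a normal variety by a Calabi--Yau 3-fold.

To describe the exceptions, let $\lambda\in\{0,1\}$ and put
$$P_\lambda=\CC[x_1,x_2,x_3,s]/(x_1^2+x_2^2+x_3^2-\lambda s),\qquad \deg x_i=1,\quad\deg s=2.$$
Thus $P_1=\CC[x_1,x_2,x_3]$. Consider the following graded rings $Q$, each with an action of a group $G$ fixing $s$.
\begin{enumerate}
\item[(I)] $Q=P_\lambda[y,z]/(z^2-y^3-h)$ with $\deg y=4$, $\deg z=6$. The group $G$ is trivial.
\item[(II)] $Q=P_\lambda[y,z]/(z^2-y^4-h)$ with $\deg y=2$, $\deg z=4$. The group $G=\ZZ/2$ fixes $x_1$ and changes the signs of $x_2,x_3,y,z$.
\item[(III)] $Q=P_\lambda[y_1,y_2,y_3]/(y_1^2-y_3^2-h_1,\ y_2^2-y_3^2-h_2)$ with $\deg y_i=2$. The group $G=(\ZZ/2)^2$ acts on $x_i$ and $y_i$ by $\chi_i$, where $\chi_1,\chi_2,\chi_3$ are its non-trivial characters.
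\end{enumerate}
The equations are homogeneous, and $h,h_1,h_2$ are $G$-invariant polynomials in the ideal $(x_1,x_2,x_3,s)$.

\begin{defi}
A klt weak Fano 3-fold $Y$ with $2K_Y$ Cartier is \emph{exceptional} if the graded ring $\bigoplus_{k\ge0}H^0(Y,-kK_Y)$ is isomorphic to $Q^G$ for some $(Q,G)$ of type (I), (II) or (III).
\end{defi}

\begin{theorem}\label{main}
Let $Y$ be a weak Fano 3-fold.
\begin{enumerate}
\item $Y$ has a Calabi--Yau double covering if and only if all its singularities are of type $\frac12(1,1,1)$ and $Y$ is not exceptional.
\item For $r\ge3$, $Y$ has a Calabi--Yau covering of degree $r$ if and only if
\begin{enumerate}
\item the index one cover of every singular point of $Y$ is smooth,
\item $K_Y\cdot\Gamma=0$ for every curve $\Gamma\subset\Sing(Y)$, and
\item $-rK_Y\sim(r-1)H$ for a Cartier divisor $H$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We deduce this from the next theorem, which is proved in Sections \ref{surf} and \ref{three}.

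\begin{theorem}\label{smooth}
Let $Y$ be a klt weak Fano 3-fold with $-rK_Y\sim(r-1)H$, where $r\ge2$ and $H$ is Cartier. Let $\fb$ be the base ideal of $|H|$.
\begin{enumerate}
\item Suppose that $r\ge3$ or that $Y$ is not exceptional. Then
\begin{equation}\label{star}
a(\cE)>\tfrac32\ord_\cE\fb\quad\text{for every prime divisor $\cE$ over $Y$,}
\end{equation}
and a general member of $|H|$ is smooth outside $\Sing(Y)$.
\item Suppose that $r=2$ and $Y$ is exceptional. Then $|H|$ has a base point at which $K_Y$ is not Cartier. If moreover $Y$ is Fano, then this is the only base point, $-K_Y^3=\frac12$, and $Y$ has a connected quasi-\'etale Galois covering with group $(\ZZ/2)^j$, where
$$(j,h^0(-K_Y))=(0,3),\ (1,1)\ \text{or}\ (2,0).$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=2$, conditions (a)--(c) say exactly that the singularities are of type $\frac12(1,1,1)$. So we treat all $r$ together.

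Let $\pi:X\to Y$ be a Calabi--Yau covering of degree $r$, and let $R$ be the union of the surfaces in the fixed locus of $\mu_r$. Then $R$ is smooth and $-\pi^*K_Y\sim(r-1)R$. Hence $R$ is nef and big, so it is non-empty and connected. Near $R$ the map $\pi$ has the form $(u,v,t)\mapsto(u,v,t^r)$. Therefore $S=\pi(R)$ is smooth and disjoint from $\Sing(Y)$, and $\mu_r$ acts faithfully on the holomorphic 3-form $\Omega$ of $X$. The section $\Omega^{\otimes r}$ descends to a rational section of $rK_Y$ with divisor $-(r-1)S$. This gives (c) with $H=S$, and then (b). The stabilizer of a point $x\notin R$ contains no reflection and acts faithfully on $\Omega$. So $(X,x)$ is the index one cover of $(Y,\pi(x))$, which is (a). If $r=2$, then $S\in|-2K_Y|$ avoids $\Sing(Y)$, and $Y$ is not exceptional by Theorem \ref{smooth}(2).

Conversely, assume (a)--(c), and that $Y$ is not exceptional if $r=2$. By (a), $Y$ has cyclic quotient singularities. So it is klt and \eqref{star} holds. We claim that $\Bs|H|\cap\Sing(Y)=\emptyset$.

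At an isolated singular point $\frac1k(a_1,a_2,a_3)$ with $0<a_i<k$, the lattice vectors $\frac1k(a_i)$ and $\frac1k(k-a_i)$ have log discrepancies adding up to $3$. So some divisor over the point has log discrepancy at most $\frac32$, and by \eqref{star} it is not a base point. If a curve $\Gamma\subset\Sing(Y)$ meets $\Bs|H|$, then $\Gamma\subset\Bs|H|$ by (b). The minimal resolution of the transversal singularity gives a divisor with center $\Gamma$ and log discrepancy at most $1$, contrary to \eqref{star}. This proves the claim.

Hence a general $S\in|H|$ is smooth and disjoint from $\Sing(Y)$. We now follow the construction of \cite{Le1}. Put $A=K_Y+H$, so that $rA\sim S$ and $(r-1)A\sim-K_Y$. Let
$$X=\Spec_Y\bigoplus_{i=0}^{r-1}\cO_Y(-iA),$$
with multiplication given by an equation of $S$. Over the smooth locus of $Y$ this is the usual cyclic covering branched along $S$. Over a small neighborhood of a singular point it is a disjoint union of copies of the index one cover. So $X$ is smooth and connected, and $K_X\sim\pi^*(K_Y+(r-1)A)\sim0$. Kawamata--Viehweg vanishing and Serre duality give $H^q(Y,\cO_Y(-iA))=0$ for $q=1,2$ and $i\ge0$. Thus $X$ is a Calabi--Yau 3-fold.
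\end{proof}

None of the three families can be omitted from Theorem \ref{main}.

\begin{prop}\label{exist}
There are exceptional Fano 3-folds of types {\rm(I), (II)} and {\rm(III)} whose singular loci consist of $1$, $9$ and $13$ points of type $\frac12(1,1,1)$ respectively.
\end{prop}
\begin{proof}
Take $\lambda=1$. Put $h=\sum x_i^{12}$ in (I), $h=\sum x_i^8$ in (II), and $h_1=\sum x_i^4$, $h_2=2x_1^4+3x_2^4+4x_3^4$ in (III). The equations are diagonal, and in (III) any two columns of the coefficient matrix are independent. Hence $\mathcal C=\Spec Q\setminus\{0\}$ is smooth, and each of its points has at least two non-zero coordinates (at least three in (III)).

It follows that the non-trivial elements of $\CC^*\times G$ with a fixed point on $\mathcal C$ are the involutions $(-1,g)$, $g\in G$. In particular all stabilizers have order at most two. The fixed locus of $(-1,g)$ consists of $|G|$ orbits of $\CC^*$ if $g=1$, and of eight orbits otherwise. So $Y=\mathcal C/(\CC^*\times G)$ has $1+16(|G|-1)/|G|$ singular points, all of type $\frac12(1,1,1)$.

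The canonical module of $Q$ is $Q(-1)$. Its generator is $G$-invariant, because $G$ fixes the equations and acts on the coordinates with determinant one. Therefore $Y$ is Fano with anticanonical ring $Q^G$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item Only $\lambda=1$ is relevant to Theorem \ref{main}. If $\lambda=0$, all elements of odd degree vanish along the curve $\{x_1=x_2=x_3=0\}$. Then $\Proj Q^G$ is non-Gorenstein along a curve, so it is not canonical.
\item Both nefness and bigness are needed. Let $T$ be the Hirzebruch surface $\mathbb F_5$, or the blow-up of $\PP^2$ at nine very general points. Then every bi-anticanonical divisor of $T\times\PP^1$ is non-reduced.
\item In dimension $n\ge6$ even a smooth Fano variety may have no smooth member in $|-2K|$. Take a general hypersurface of degree $12$ in $\PP(1^6,3,4)$, where $|-2K|$ consists of quadrics in the variables of weight one, and its products with projective spaces. We make no claim in dimensions four and five.
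\end{enumerate}
\end{remark}

\section{Bicanonical systems on surfaces of index two}\label{surf}

In this section $S$ is a klt projective surface, $H$ is an ample Cartier divisor with $|H|\neq\emptyset$, and $\fb$ is the base ideal of $|H|$. The first lemma is a variant of a standard argument (\textit{cf.} \cite[Lemma 5.3]{Am}).

\begin{lem}\label{lc}
Suppose that $K_S\sim_\QQ(1-\iota)H$ with $0<\iota<1$, and let $D_0\in|H|$ be general. Then $(S,\iota D_0)$ is lc. If a prime divisor $E$ over $S$ satisfies $a(E)\le\iota\ord_E\fb$, then equality holds, and $\ord_ED\le\ord_E\fb$ for every effective $D\sim_\QQ H$.
\end{lem}
\begin{proof}
Let $\Delta\sim_\QQ\iota H$ be effective, with $(S,\Delta)$ klt outside $\Bs|H|$. We claim that $(S,\Delta)$ is lc. Otherwise let $c<1$ be the log canonical threshold, and let $Z\subset\Bs|H|$ be the reduced non-klt locus of $(S,c\Delta)$. The divisor $H-K_S-c\Delta$ is ample. By Nadel vanishing, $H^0(S,H)\to H^0(Z,H|_Z)$ is surjective, so $H^0(Z,H|_Z)=0$. Hence $Z$ has no isolated point, and $Z=\lfloor c\Delta\rfloor$. Adjunction gives
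$$-2\chi(\cO_Z)\le(K_S+Z)\cdot Z\le(K_S+c\Delta)\cdot Z<H\cdot Z.$$
So $\chi(\cO_Z(H))=H\cdot Z+\chi(\cO_Z)>0$, a contradiction.

The claim applies to $\iota D_0$ by Bertini's theorem. It also applies to $\iota((1-\varepsilon)D_0+\varepsilon D)$ for small $\varepsilon>0$. Since $\ord_ED_0\ge\ord_E\fb$, all the assertions follow.
\end{proof}

We now classify the cases of equality for $H=2K_S$. They turn out to have a bicanonical system composed with a pencil, a situation which for Gorenstein surfaces was analyzed by G. Xiao (\cite{Xi}).

\begin{prop}\label{surface}
Suppose that $H\sim2K_S$ and $h^1(\cO_S)=0$, and that some prime divisor $E$ over $S$ satisfies $a(E)\le\frac12\ord_E\fb$. Then:
\begin{enumerate}
\item $K_S^2=1$ and $|H|$ has exactly one base point $p$. The minimal resolution $\sigma:\hS\to S$ of $p$ has exceptional locus $E$, a smooth rational curve with $E^2=-4$.
\item There is a fibration $f:\hS\to\PP^1$, with general fiber $C$ of genus one, such that
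$$K_{\hS}\sim(m-2)C+\Gamma_1+\dots+\Gamma_e,\qquad 2K_{\hS}\sim\sigma^*H-E\sim mC.$$
Here $m=p_g(S)+1$, the $\Gamma_i$ are integral Weil divisors, and the $2\Gamma_i$ are distinct fibers.
\item With $n=E\cdot C$, we have $(n,m,e)=(1,4,0)$, $(2,2,2)$ or $(4,1,3)$. The map $f|_E$ is Galois with group $1$, $\ZZ/2$ or $(\ZZ/2)^2$ respectively. It is branched exactly at the points $f(\Gamma_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $d=K_S^2$ and $p_g=p_g(S)$. By Riemann--Roch and vanishing, $h^0(H)=1+p_g+d$. In particular $d$ is a positive integer. Put $\rho=\ord_E\fb$, so that $\rho=2a(E)$ by Lemma \ref{lc}.

\medskip\noindent\emph{Step 1: the pencil.}
Let $\nu:T\to S$ be a log resolution of $\fb$ on which $E$ appears. Write $\nu^*|H|=|M|+F$ with $|M|$ free. By Lemma \ref{lc}, the divisor $\nu^*H-\rho E\sim M+(F-\rho E)$ is not big. So $M$ is not big. Since $h^1(\cO_T)=0$, there is a fibration $f:T\to\PP^1$ with general fiber $C$ such that
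$$M\sim mC,\qquad m=p_g+d.$$
The sum of $C$ and a horizontal curve is big, so $F-\rho E$ is vertical. As $\nu^*H$ is big, $E$ is the only horizontal component of $F$. This holds on every such $T$. Hence $E$ is the \emph{only} divisor over $S$ with $a(E)\le\frac12\ord_E\fb$.

Exceptional curves outside $F$ are vertical as well. Thus, with $n=E\cdot C$, we have $\nu^*K_S\cdot C=\rho n/2$ and
\begin{equation}\label{numer}
2g(C)-2=(\rho-1)n,\qquad 2d=(p_g+d)\frac{\rho n}2+K_S\cdot\nu_*F.
\end{equation}

\medskip\noindent\emph{Step 2: the center of $E$ is a non-Gorenstein point.}
Suppose not. Then $a(E)$ is an integer, so $\rho$ is even. By \eqref{numer}, $n$ is even too, and then
$$\rho=n=2,\qquad g(C)=2,\qquad p_g=0,\qquad\nu_*F=0.$$
So the center of $E$ is a Du Val point $x$, and $E$ is a $(-2)$-curve on its minimal resolution.

Define $\Theta$ by $K_T+\Theta=\nu^*K_S+\frac12F$. The coefficient of $E$ in $\Theta$ is one, and all other coefficients are smaller. Put $L=\nu^*H-\lfloor\Theta\rfloor$. Then
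$$L\sim_\QQ K_T+\{\Theta\}+\tfrac d2C,\qquad\nu_*\cO_T(L)=\mathfrak m_x\otimes\cO_S(H).$$
Since $x$ is a base point, $H^1(S,\mathfrak m_x(H))\ne0$, and hence $H^1(T,L)\ne0$. For a divisor $L$ of this form, Koll\'ar's theorem says that the sheaves $R^if_*\cO_T(L)$ are torsion-free and have no higher cohomology (\cite[Corollary 10.15]{Ko}, \cite[Theorem 6.3]{Fu}). Therefore $H^1(C,L|_C)\ne0$. But $L|_C\sim E|_C$ has degree two, so $E|_C\sim K_C$.

Let $\hS\to S$ be the crepant partial resolution of $x$ that extracts only $E$. The map $T\to\hS$ contracts only vertical curves, so $f$ descends to $\hS$. On $\hS$ we have $2(K_{\hS}-E)\sim dC$, and hence $E^2=-d$. The divisor $K_{\hS}-E$ is trivial on the general fiber, so it is linearly equivalent to a vertical divisor. Twice this vertical divisor differs from $dC$ by the divisor of a function that is constant on fibers. Hence
$$K_{\hS}-E\sim bC+\Gamma_1+\dots+\Gamma_e,\qquad 2b+e=d,$$
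where the $2\Gamma_i$ are distinct fibers. Since $p_g=0$, we have $b<0$, and so $e\ge3$.

Near $\Gamma_i$, the divisor $K_{\hS}+\Gamma_i$ is linearly equivalent to $2K_{\hS}-E$. Suppose that $E$ is Cartier along $\Gamma_i$. Then the dualizing sheaf of the curve $\Gamma_i$ is the line bundle $\cO_{\Gamma_i}(K_{\hS}+\Gamma_i)$, whose degree is $\frac12K_{\hS}\cdot C=1$. This is impossible, since the degree equals $-2\chi(\cO_{\Gamma_i})$. So each $\Gamma_i$ meets $E$ at a singular point of $\hS$. Passing from the minimal resolution to $\hS$, each singular point on $E$ raises $E^2$ by at least $\frac12$. Hence $-d=E^2\ge-2+\frac32$, a contradiction.

\medskip\noindent\emph{Step 3: the genus one fibration.}
Let $p$ be the center of $E$. As $2K_S$ is Cartier, every exceptional curve on the minimal resolution $\sigma:\hS\to S$ of $p$ has log discrepancy $\frac12$. Since $p$ is a base point, the uniqueness in Step 1 shows that $E$ is the only such curve. So $E^2=-4$, $\rho=1$, and $g(C)=1$ by \eqref{numer}.

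Again $f$ descends to $\hS$, and $K_{\hS}$ is linearly equivalent to a vertical divisor. On the other hand $K_{\hS}^2=d-1\ge0$. By Zariski's lemma, $d=1$ and
$$K_{\hS}\sim bC+\sum_i\theta_iC_i,\qquad b\in\ZZ,\quad0<\theta_i<1,$$
where the $C_i$ are distinct scheme-theoretic fibers and each $\theta_iC_i$ is an integral Weil divisor. Since $E$ lies in the smooth locus of $\hS$, we have $n\theta_i\in\ZZ$.

Now $f_*\omega_{\hS}=\cO(b)$. From $H^1(\hS,\omega_{\hS})=0$ we get $b\ge-1$, so $b=p_g-1=m-2$. Let $e$ be the number of $i$ with $\theta_i\ge\frac12$. The equalities $h^0(2K_{\hS})=m+1$ and $2K_{\hS}\cdot E=4$ become
$$e=4-m,\qquad n\Big(m+\sum_i\{2\theta_i\}\Big)=4.$$
If $n=1$, there is no $\theta_i$ and $m=4$. If $n=2$, all $\theta_i$ equal $\frac12$ and $m=2$. If $n=3$, then $m=1$ and three of the $\theta_i$ equal $\frac23$, which violates the second equation. If $n=4$, then $m=1$ and all $\theta_i$ equal $\frac12$. This gives (2) and the list in (3). Since $|mC|$ is free, $p$ is the only base point.

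Finally, all ramification indices of $f|_E$ over $f(\Gamma_i)$ are even. By Hurwitz's formula they equal two, and there is no other branching. For $n=4$ the monodromy group is transitive and generated by double transpositions, so it is the Klein four-group.
\end{proof}

\section{Smooth members and the exceptional 3-folds}\label{three}

Let $Y$, $r$, $H$ and $\fb$ be as in Theorem \ref{smooth}. Until the proof of that theorem, we assume that $H$ is ample. We use the following case of \cite[Main Theorem]{Am}.

\begin{theorem}[Ambro]\label{ambro}
Let $Y$ be a klt projective 3-fold with $-K_Y\equiv\iota H$, where $\iota>0$ and $H$ is ample and Cartier. Then $\dim|H|\ge2$, $|H|$ has no fixed component, and $(Y,S)$ is plt for general $S\in|H|$.
\end{theorem}

So a general $S\in|H|$ is an irreducible klt surface, and $rK_S\sim H|_S$. Vanishing gives $h^1(\cO_Y)=h^1(\cO_S)=0$. In particular the base ideal of the complete system $|rK_S|$ is $\fb\cO_S$. For $r=2$ we also have $p_g(S)=h^0(-K_Y)$.

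\begin{prop}\label{ring}
Suppose that $r=2$ and that a general $S\in|H|$ satisfies the hypothesis of Proposition \ref{surface}. Let $G$ be the Galois group in part {\rm(3)} of that proposition. Then $Y$ has a connected quasi-\'etale Galois covering with group $G$, and $Y$ is exceptional.
\end{prop}
\begin{proof}
We keep the notation of Proposition \ref{surface}. Note that $\Bs|H|=\{p\}$.

\medskip\noindent\emph{Step 1: the covering.}
Let $V\to Y$ be a log resolution of $\fb$, and let $\phi:V\to W$ be the surjective morphism given by the moving part of $|H|$. The strict transform $T$ of $S$ is the preimage of a general hyperplane section of $W$. The map $\phi|_T$ is $f$ followed by the embedding of $\PP^1$ by $|\cO(m)|$. So $W$ is a surface and the general fiber of $\phi$ is connected.

The curve $E$ is a component of $\cE\cap T$ for an exceptional prime divisor $\cE\subset V$. The image $\phi(\cE)$ contains a general hyperplane section, so $\cE$ dominates $W$. By Bertini's theorem $\cE\cap T$ is irreducible, and hence $\cE\to W$ has degree $n$. Bertini's theorem for the Galois closure shows that the monodromy group does not change on restriction to a general hyperplane section. Therefore $\CC(\cE)/\CC(W)$ is Galois with group $G$.

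Let $Y'$ be the normalization of $Y$ in the field $\CC(Y)\otimes_{\CC(W)}\CC(\cE)$, and let $S'\subset Y'$ be the preimage of $S$. Let $B\to\PP^1$ be a copy of $f|_E$, let $\hS'$ be the normalization of $\hS\times_{\PP^1}B$, and let $f':\hS'\to B\simeq\PP^1$ be the projection. The fibers of $f$ over the branch points are divisible by two, so $\hS'\to\hS$ is quasi-\'etale.

For general $S$, the surface $S'$ is normal over $S\setminus\{p\}$, so it coincides there with $\hS'$. A branch divisor of $Y'\to Y$ would meet the ample divisor $S$ in a curve, over which $S'\to S$ would be branched. Hence $Y'\to Y$ is quasi-\'etale. It follows that $Y'$ is a klt Fano 3-fold, $(Y',S')$ is plt, and $S'$ is normal (\cite[Propositions 5.20 and 5.51]{KM}).

By purity, $\hS'\to\hS$ is \'etale over $E$. So the preimage $E'$ of $E$ is a disjoint union of $n$ rational curves of self-intersection $-4$. They are sections of $f'$, and $G$ permutes them simply transitively. The map $\hS'\to S'$ contracts them to the $n$ points over $p$. In each of the three cases $n(m-2)+ne/2=2$. Hence
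$$\cO(K_{\hS'})\simeq f'^*\cO_B(2).$$

\medskip\noindent\emph{Step 2: the canonical ring of $S'$.}
Put $Q=\bigoplus_kH^0(Y',-kK_{Y'})$, so that $Q^G$ is the anticanonical ring of $Y$. Let $s\in Q_2^G$ be an equation of $S$. Each sheaf $\cO(-kK_{Y'})$ is $\cO_{Y'}$ or $\omega_{Y'}$ twisted by a line bundle, and its $H^1$ is zero by vanishing and duality. So adjunction gives
$$\overline Q:=Q/(s)=\bigoplus_kH^0(S',kK_{S'})=\bigoplus_kH^0\big(\hS',kK_{\hS'}+\lfloor k/2\rfloor E'\big).$$
The subring $P=\bigoplus_kH^0(\hS',kK_{\hS'})$ is the homogeneous coordinate ring of $B$ embedded as a conic. Thus $P=\CC[x_1,x_2,x_3]/(q)$, where the $x_i$ form a basis of $Q_1=\overline Q_1$ and $q$ is a non-degenerate quadratic form.

The group $G$ acts faithfully on the conic, and $\dim Q_1^G=m-1$. So we can choose the $x_i$ with the characters prescribed in (I), (II) or (III), for $n=1,2,4$ respectively. The form $q$ is semi-invariant. If its character were non-trivial, it would pair off distinct eigenspaces, which is impossible in odd dimension. So $q$ is invariant, and we may assume that $q=x_1^2+x_2^2+x_3^2$.

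Put $\cV_j=f'_*\cO(jE')$ for $j\ge0$. For $j\ge1$ there is an exact sequence
$$0\to\cV_{j-1}\to\cV_j\to\cO_B(-4j)^{\oplus n}\to R^1f'_*\cO((j-1)E').$$
By relative Kawamata--Viehweg vanishing, $R^1f'_*\cO(D)=0$ for every non-zero effective divisor $D$ supported on $E'$. So the last term vanishes for $j\ge2$. For $j=1$, taking for $D$ one component of $E'$ shows that each summand $\cO_B(-4)$ surjects onto the rank one sheaf $R^1f'_*\cO$, and hence maps isomorphically onto it. Therefore, with $\cV_{-1}=0$,
$$\cV_j/\cV_{j-1}\simeq\cO_B(-4j)^{\oplus u_j},\qquad u_0=1,\quad u_1=n-1,\quad u_j=n\ \ (j\ge2).$$
In particular $H^1(B,\cV_j(2k))=0$ for $j\le k/2$.

Filtering $\overline Q$ by the order of pole along $E'$, we obtain the successive quotients $P(-2j)^{\oplus u_j}$. So $\overline Q$ is a free $P$-module with $u_j$ generators in degree $2j$. Moreover, the ideal $(x_1,x_2,x_3)\overline Q$ contains all elements of odd degree, and its part of degree $2j>0$ is $H^0(2jK_{\hS'}+(j-1)E')$. This is the space of sections of $2jK_{S'}$ vanishing at the $n$ points over $p$.

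\medskip\noindent\emph{Step 3: generators and relations.}
Let $\xi$ be a generator of the fiber of $\cO_Y(H)$ at $p$, and let $\mathcal F$ be the algebra of functions on $G$. Evaluation at the points over $p$ gives a $G$-equivariant isomorphism of rings
$$\Lambda:=Q/(x_1,x_2,x_3,s)\simeq\CC\oplus U\xi\oplus\bigoplus_{j\ge2}\mathcal F\xi^j\ \subset\ \mathcal F[\xi],$$
where $U\subset\mathcal F$ is a $G$-stable hyperplane. Since $p$ is a base point of $|H|$, the space $U$ has no non-zero invariant. So it is spanned by the non-trivial characters. Hence $\Lambda$ has the following presentation, in which $\chi$ and $\chi_i$ are the non-trivial characters.
$$\begin{array}{lll}
n=1:& y=\xi^2,\ z=\xi^3,& z^2=y^3;\\
n=2:& y=\chi\xi,\ z=\chi\xi^2,& z^2=y^4;\\
n=4:& y_i=\chi_i\xi,& y_1^2=y_2^2=y_3^2.
\end{array}$$

Lift these generators to eigenvectors in $Q$. Together with $x_1,x_2,x_3,s$ they generate $Q$. After rescaling $s$, the relation $q=0$ lifts to $q=\lambda s$ with $\lambda\in\{0,1\}$. After averaging over $G$, the relations of $\Lambda$ lift to equations of the form (I), (II) or (III).

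The lifted equations form a regular sequence in the polynomial ring, because together with $s,x_1,x_2$ and $y$ (or $y_3$) they vanish only at the origin. So the ring they define has Hilbert series $(1-t)^{-3}$ times that of $\Lambda$. This ring surjects onto $Q$, which has the same Hilbert series by Step 2. The two rings are therefore isomorphic, and $Y$ is exceptional.
\end{proof}

We can now prove the theorem on linear systems.

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $g:Y\to\overline Y$ be the anticanonical model. By the base point free theorem, $H$ is the pull-back of an ample Cartier divisor on $\overline Y$. The map $g$ is crepant and preserves the anticanonical ring, and $\fb$ is the pull-back of the base ideal on $\overline Y$.

(1) To prove \eqref{star} we may therefore assume that $H$ is ample. Let $S,S_1\in|H|$ be general. We claim that $(S,\frac12S_1|_S)$ is klt. For $r\ge3$ this follows from Lemma \ref{lc} with $\iota=1-\frac1r>\frac12$. For $r=2$, if it failed, then $S$ would satisfy the hypothesis of Proposition \ref{surface}, and $Y$ would be exceptional by Proposition \ref{ring}.

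By inversion of adjunction (\cite[Theorem 5.50]{KM}), $(Y,S+\frac12S_1)$ is plt near $S$. A divisor $\cE$ with $\ord_\cE\fb>0$ is exceptional over $Y$ and has center in $S$. So
$$a(\cE)>\ord_\cE S+\tfrac12\ord_\cE S_1\ge\tfrac32\ord_\cE\fb,$$
which proves \eqref{star}.

We return to the original $Y$ and work on its smooth locus. By \eqref{star} there is no fixed component. Applying \eqref{star} to the blow-up of a base point shows that some member of $|H|$ is smooth at that point. Applying it to the blow-up of a base curve $\Gamma$ shows that $\fb=(u,v^k)$ at the generic point of $\Gamma$, for suitable regular parameters $u,v$. If $k\ge2$, the blow-up with weights $(2,1)$ has $a(\cE)=3$ and $\ord_\cE\fb=2$, contrary to \eqref{star}. So $k=1$.

Thus being singular at a given point of $\Gamma$ imposes two linear conditions on $|H|$, for all but finitely many points. At each of the finitely many remaining base points it imposes at least one. A dimension count and Bertini's theorem show that the general member is smooth outside $\Sing(Y)$.

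(2) The ring $Q/(x_1,x_2,x_3,s)$ has dimension one, so the ideal $(x_1,x_2,x_3,s)$ has a zero in $\Proj Q$. Let $p$ be its image in $\overline Y=\Proj Q^G$. This ideal contains $Q_2^G$ and all elements of odd degree. So $p$ is a base point of $|-2K_{\overline Y}|$, and all sections of odd multiples of $-K_{\overline Y}$ vanish at $p$. As $-K_{\overline Y}$ is ample, it is not Cartier at $p$. By the relative base point free theorem, $K_Y$ fails to be Cartier at some point of $g^{-1}(p)\subset\Bs|H|$.

Suppose that $Y=\overline Y$. Then a general $S\in|H|$ is not Gorenstein at $p$. So some curve $E$ over $p\in S$ has $a(E)=\frac12\le\frac12\ord_E(\fb\cO_S)$. The remaining assertions follow from Propositions \ref{surface} and \ref{ring}, because $K_S^2=-2K_Y^3$.
\end{proof}

\section{Degrees of the Calabi--Yau coverings}

From now on, $\pi:X\to Y$ is a Calabi--Yau covering of degree $r$ of a weak Fano 3-fold. Let $R\subset X$ be the ramification surface, $S=\pi(R)\simeq R$ and $A=K_Y+S$. By the proof of Theorem \ref{main},
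$$\pi^*A\sim R,\qquad rA\sim S,\qquad-K_Y\sim(r-1)A,\qquad K_S\sim A|_S.$$
So $S$ is a minimal surface of general type, and $h^1(\cO_S)=0$ by vanishing. For every $j\in\ZZ$, the group $H^1(Y,jA)$ is a summand of $H^1(X,jR)=0$. Hence restriction gives isomorphisms
\begin{equation}\label{res}
H^0(Y,kA)\simeq H^0(S,kK_S)\qquad(0\le k<r).
\end{equation}

\begin{theorem}\label{degree}
We have $r\le10$, and $r=10$ only if $Y\simeq\PP(1,1,2,5)$. Every $r$ with $2\le r\le10$ occurs for some Fano 3-fold $Y$.
\end{theorem}

The proof uses the Jacobian of four sections.

\begin{lem}\label{jac}
Let $0<k_0,\dots,k_3<r$. Suppose that the canonical ring of $S$ has three algebraically independent elements of degrees $k_0,k_1,k_2$, and that $|k_3K_S|$ is birational. Put $\delta=k_0+k_1+k_2+k_3-(r-1)$. Then $H^0(Y,\delta A)\ne0$, so $\delta\ge0$. If $\delta=0$, then $\bigoplus_kH^0(Y,kA)$ is a polynomial ring with generators of degrees $k_0,\dots,k_3$, and $Y\simeq\PP(k_0,\dots,k_3)$.
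\end{lem}
\begin{proof}
By \eqref{res}, the three elements lift to sections $f_i\in H^0(Y,k_iA)$, $i=0,1,2$. Suppose that the ring generated by $f_0,f_1,f_2$ and $H^0(Y,k_3A)$ has dimension three. Then it restricts injectively to $S$, which gives an inclusion $\CC(S)\subset\CC(Y)$. This is impossible, because $Y$ is rationally connected (\cite{Zh}). So there is $f_3\in H^0(Y,k_3A)$ such that $f_0,\dots,f_3$ are algebraically independent.

Regard the $f_i$ as functions on $\mathcal C=\Spec_Y\bigoplus_{k\in\ZZ}\cO_Y(kA)$. This 4-fold is smooth, because $A\sim K_Y$ near $\Sing(Y)$ and the index one covers are smooth. The form $df_0\wedge\dots\wedge df_3$ is non-zero and homogeneous of weight $\sum k_i$. Over the smooth locus of $Y$, such a form is a section of $K_Y+(\sum k_i)A\sim\delta A$. This proves the first assertion.

If $\delta=0$, the form has no zero in codimension one, and hence no zero at all. So $(f_0,\dots,f_3):\mathcal C\to\CC^4$ is \'etale. The fiber over the origin is discrete and $\CC^*$-stable, so it is empty. The map $\mathcal C\to\CC^4\setminus\{0\}$ is equivariant and covers the proper map $Y\to\PP(k_0,\dots,k_3)$, so it is proper. Since $\CC^4\setminus\{0\}$ is simply connected, it is an isomorphism.
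\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Assume that $r\ge10$. Recall that $|3K_S|$ is birational unless $(K_S^2,p_g(S))=(1,2)$ or $(2,3)$. In these two cases the canonical model of $S$ is a hypersurface of degree $10$ in $\PP(1,1,2,5)$ or of degree $8$ in $\PP(1,1,1,4)$ respectively (\cite{Bo}, \cite{BC}, \cite{Mi}; see \cite[Chapter VII]{BHPV}).

In the case $(2,3)$, Lemma \ref{jac} with degrees $(1,1,1,4)$ gives $r\le8$, a contradiction. In the case $(1,2)$, the degrees $(1,1,2,5)$ give $r=10$ and $Y\simeq\PP(1,1,2,5)$.

Suppose that $|3K_S|$ is birational. We have
$$h^0(2K_S)=1+p_g(S)+K_S^2\ge2,\qquad h^0(3K_S)=1+p_g(S)+3K_S^2\ge4.$$
So the lemma applies with degrees $(2,2,3,3)$, and $r\le11$. If $r=11$, it gives $h^0(3A)=2$, contrary to \eqref{res}. If $r=10$, it gives $p_g(S)=h^0(A)>0$, so that $h^0(2K_S)\ge3$. We can then use the degrees $(1,2,3,3)$, for which $\delta=0$. This gives $h^0(2A)=2$, again contrary to \eqref{res}.

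For the last assertion, let $\mu_r$ act on the coordinate $t$ of the following Calabi--Yau 3-folds.
$$\begin{array}{lll}
r=2,5,10:& t^{10}+x_1^{10}+x_2^{10}+y^5+z^2=0&\text{in }\PP(1,1,1,2,5),\\
r=3,9:& t^9x_1+x_1^{10}+x_2^{10}+y^5+z^2=0&\text{in }\PP(1,1,1,2,5),\\
r=4,8:& t^8+x_1^8+x_2^8+x_3^8+z^2=0&\text{in }\PP(1,1,1,1,4),\\
r=7:& t^7x_1+x_1^8+x_2^8+x_3^8+z^2=0&\text{in }\PP(1,1,1,1,4),\\
r=6:& t^6+x_1^6+x_2^6+x_3^6+y^3=0&\text{in }\PP(1,1,1,1,2).
\end{array}$$
The ample surface $R=\{t=0\}$ is fixed pointwise. No non-trivial element fixes another surface, since that surface would meet $R$ and fixed loci are smooth. So each quotient map is a Calabi--Yau covering of a Fano 3-fold.
\end{proof}

\section{Hodge numbers and Picard groups of the coverings}

Let $\varepsilon(X)$ be the number of prime divisors on $X$ disjoint from $R$, and let $\varepsilon(Y)$ be the number of those on $Y$ disjoint from $S$. Both vanish when $Y$ is Fano.

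\begin{theorem}\label{inv}
Let $\pi:X\to Y$ be a Calabi--Yau covering of a weak Fano 3-fold. Then
$$h^{1,1}(X)=b_2(Y)+\varepsilon(X)-\varepsilon(Y).$$
If $Y$ is Fano, then $\pi^*:\Cl(Y)\to\Pic(X)$ is an isomorphism.
\end{theorem}

For double coverings with Picard number one, compare \cite[Theorem 3.2]{Le1} and \cite{Le2}, where degenerations are used.

\begin{proof}
Put $X^\circ=X\setminus R$. As $R$ is semiample and big, there is a proper birational morphism $g$ from $X^\circ$ to an affine 3-fold. The sheaf $R^qg_*\QQ$ has support of dimension at most one for $q\ge1$, and finite support for $q\ge3$. Artin's vanishing theorem and the Leray spectral sequence give $H^4(X^\circ,\QQ)=H^0(R^4g_*\QQ)$. This is the permutation representation of $\mu_r$ on the complete surfaces in $X^\circ$. So its dual $H^2_c(X^\circ,\QQ)$ has dimension $\varepsilon(X)$, and the invariant part has dimension $\varepsilon(Y)$. In the exact sequence
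$$H^1(R,\QQ)\to H^2_c(X^\circ,\QQ)\to H^2(X,\QQ)\to H^2(R,\QQ),$$
the group acts trivially on the outer terms. Comparing the non-invariant parts of the inner terms gives $b_2(X)-b_2(Y)=\varepsilon(X)-\varepsilon(Y)$.

Now let $Y$ be Fano. Then $\Sing(Y)$ is finite and $R$ is ample. By descent, line bundles on $Y\setminus\Sing(Y)$ correspond to $\mu_r$-linearized line bundles on $X$ with trivial action on the fibers over $R$. By the Lefschetz theorem, $\Pic(X)\to\Pic(R)$ is injective. So every line bundle on $X$ is invariant, and it can be linearized because $\mu_r$ is cyclic. Two linearizations differ by a character, and $R$ is connected. Hence exactly one linearization is trivial over $R$, and $\Cl(Y)\simeq\Pic(X)$.
\end{proof}

As an application, the exceptions in Theorem \ref{main} can be recognized without equations.

\begin{cor}\label{num}
Let $Y$ be a Fano 3-fold whose singularities are $N$ points of type $\frac12(1,1,1)$. Then $Y$ has no Calabi--Yau double covering if and only if its invariants are as in one of the rows of Table \ref{tab}.
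\end{cor}

\begin{table}[h]
$$\begin{array}{|c|c|c|c|l|}
\hline
\text{Type}&-K_Y^3&N&h^0(-K_Y)&\text{Condition on }\Cl(Y)\\ \hline
\text{(I)}&1/2&1&3&\text{none}\\
\text{(II)}&1/2&9&1&\text{contains }\ZZ/2\\
\text{(III)}&1/2&13&0&\text{contains }(\ZZ/2)^2\\ \hline
\end{array}$$
\caption{Fano 3-folds with $\frac12(1,1,1)$-points and no Calabi--Yau double covering}\label{tab}
\end{table}

\begin{proof}
The Riemann--Roch formula reads $h^0(-K_Y)=3-\frac12K_Y^3-\frac N4$ (see \cite{Ta}). If there is no covering, then $Y$ is exceptional by Theorem \ref{main}, and Theorem \ref{smooth}(2) gives one of the rows.

Conversely, suppose that $Y$ is as in the table and has a covering. Then $S$ is a minimal surface of general type with $K_S^2=1$ and $p_g(S)=h^0(-K_Y)$. Moreover $\Cl(Y)\simeq\Pic(X)$ embeds in $\Pic(S)$. The first row contradicts Noether's inequality. The second is impossible because surfaces with $K^2=p_g=1$ are simply connected (\cite{Cat}). The third is impossible because the torsion group of a surface with $K^2=1$ and $p_g=0$ is cyclic (\cite{Mi}, \cite{Re}).
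\end{proof}

\end{document}
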